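\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj}{On-line Ohba Conjecture}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{The on-line Ohba conjecture is false}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noel, Reed and Wu proved Ohba's conjecture that every graph with at most $2\chi+1$ vertices has list chromatic number $\chi$. The on-line Ohba conjecture of Huang, Wong and Zhu asserts that every graph with at most $2\chi$ vertices has paint number (on-line choice number) $\chi$. We disprove it, even in its asymptotic form: there is an $\varepsilon>0$ such that, for every large $k$, some $k$-chromatic graph with at most $(2-\varepsilon)k$ vertices is not $k$-paintable. We also show that the conjecture becomes true with a smaller constant: every graph with at most $\frac43\chi$ vertices has paint number $\chi$. This was previously known only for graphs with $\chi+O(\sqrt\chi)$ vertices.
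\end{abstract}

\section{Introduction}

On-line list colouring was introduced by Schauz~\cite{Schauz} and Zhu~\cite{Zhu}. It is a game between Lister and Painter on a graph $G$ in which each vertex $v$ has $f(v)\ge1$ tokens. In each round Lister \emph{marks} a non-empty set of uncoloured vertices, each of which loses a token. Painter then colours an independent, possibly empty, subset of the marked set. Lister wins if, at the end of a round, some uncoloured vertex has no tokens. Painter wins if all vertices get coloured. If Painter has a winning strategy, then $G$ is \emph{$f$-paintable}. The \emph{paint number} $\chi_P(G)$ is the least $k$ such that $G$ is $k$-paintable, that is, $f$-paintable for $f\equiv k$. We always have $\chi\le\chi_\ell\le\chi_P$, where $\chi_\ell$ is the list chromatic number.

Ohba~\cite{Ohba} conjectured that $\chi_\ell(G)=\chi(G)$ whenever $|V(G)|\le2\chi(G)+1$. Reed and Sudakov proved a linear bound~\cite{RS1} and an asymptotic version~\cite{RS2}, and Noel, Reed and Wu~\cite{NRW} proved the conjecture. They pointed out that their method does not apply to the following version.

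\begin{conj}[Huang, Wong and Zhu~\cite{HWZ}]
If $|V(G)|\le2\chi(G)$, then $\chi_P(G)=\chi(G)$.
\end{conj}

\paragraph{Previous results.}
Kim, Kwon, Liu and Zhu~\cite{KKLZ} showed that $2\chi$ cannot be replaced by $2\chi+1$. The conjecture was proved for independence number $2$ in~\cite{HWZ,KKLZ}, and for independence number $3$ by Kozik, Micek and Zhu~\cite{KMZ}. For independence number $m\ge2$, Chang, Chen, Guo and Huang~\cite{CCGH} proved that $\chi_P=\chi$ if $|V(G)|\le\frac{m^2-m+2}{m^2-3m+4}\chi$. This ratio tends to $1$ as $m$ grows. For general graphs, $\chi_P=\chi$ was proved for
\begin{itemize}
\item $|V(G)|\le\chi+\sqrt\chi$ by Kozik, Micek and Zhu~\cite{KMZ};
\item $|V(G)|\le\chi+2\sqrt{\chi-1}$ by Carraher, Loeb, Mahoney, Puleo, Tsai and West~\cite{CLMPTW};
\item $|V(G)|\le\chi+2\sqrt{2\chi-2}-2$ by Sikora~\cite{Sikora}.
\end{itemize}
Sikora also showed that the last bound is the limit of the Alon--Tarsi method, up to an additive constant.

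\paragraph{New results.}
Our main theorem disproves the conjecture, and with it the on-line analogue of the asymptotic theorem of Reed and Sudakov.

\begin{thm}\label{thm:false}
For every integer $k\ge10^{73}$ there is a complete $k$-partite graph with at most $(2-10^{-25})k$ vertices that is not $k$-paintable.
\end{thm}

We have not optimised these constants, and the proof needs no computer. Our second theorem shows that an on-line Ohba theorem does hold with a smaller constant.

\begin{thm}\label{thm:linear}
If $|V(G)|\le\frac43\chi(G)$, then $\chi_P(G)=\chi(G)$.
\end{thm}

Let $\psi(k)$ be the least order of a $k$-chromatic graph that is not $k$-paintable. For $k\ge3$ it was known that $k+2\sqrt{2k-2}-2<\psi(k)\le2k+1$, and the upper bound was conjectured to be exact. For large $k$ we now have
\[
\tfrac43k<\psi(k)\le(2-10^{-25})k .
\]
We do not determine the optimal constant. Theorem~\ref{thm:linear} is deduced from the following result.

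\begin{thm}\label{thm:join}
A complete $k$-partite graph with $n$ vertices and at least $\frac83(n-k)$ parts of size one is $k$-paintable. Consequently, for every graph $H$, the join $H\vee K_s$ satisfies $\chi_P=\chi$ whenever $s\ge\frac83(|V(H)|-\chi(H))$.
\end{thm}

The earlier bounds on $s$ (see~\cite{KMZ,CCGH,Sikora}) are quadratic in $|V(H)|$ in the worst case.

\paragraph{Conventions.}
Coloured vertices are deleted. We use two standard facts.
\begin{itemize}
\item If $G$ is $f$-paintable, then every subgraph of $G$ is $f'$-paintable for every $f'\ge f$.
\item If $G$ has no proper colouring from some lists $L(v)$ with $|L(v)|\ge f(v)$, then Lister wins. He goes through the colours in turn, marking the uncoloured vertices whose lists contain the current colour.
\end{itemize}
Every $k$-chromatic graph is a spanning subgraph of a complete $k$-partite graph, so it suffices to consider complete multipartite graphs. Painter \emph{serves} a part if he colours all of its marked vertices. By the first fact, we may assume that he serves a part in every round.

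\section{The counterexample}

The graph has a fixed number $b$ of very large parts, and all its other parts are singletons. Lister uses the first $k$ rounds to force Painter to serve each part exactly once. Meanwhile he controls what Painter can leave behind in each large part. He then wins on the remaining $b$-partite graph with an ordinary list assignment.

\subsection{Reduction to a finite problem}

A \emph{type} is a non-empty finite multiset of positive integers. For types $U_1,\dots,U_b$, let $K(U_1,\dots,U_b)$ be the following position. The graph is complete $b$-partite, and for each element $\ell$ of $U_i$, counted with multiplicity, the $i$th part has one vertex with $\ell$ tokens.

\begin{lem}\label{lem:reduction}
Let $b,p,q,N$ be positive integers, and let $T_1,\dots,T_p$ be types, not necessarily distinct, all of whose elements are at most $N$. Suppose that
\begin{enumerate}
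\item[\rm(i)] for every integer $x\ge1$, the types $T_1,\dots,T_p$ together have at most $qx$ elements that are at most $x$;
\item[\rm(ii)] Lister wins on $K(U_1,\dots,U_b)$ for all $U_1,\dots,U_b\in\{T_1,\dots,T_p\}$, with repetitions allowed.
\end{enumerate}
Then for every $k\ge b$, the complete $k$-partite graph with $k-b$ parts of size one and $b$ parts of size $q(\lceil k/p\rceil+N)$ is not $k$-paintable.
\end{lem}

\begin{proof}
List all elements of $T_1,\dots,T_p$ in non-decreasing order, and replace the $j$th one by $\lceil j/q\rceil$. By (i) no element increases, so (ii) remains true. Each value now occurs at most $q$ times in total. Give the occurrences of each value distinct labels from $\{1,\dots,q\}$. An element is then determined by the pair $(\ell,j)$ consisting of its value and its label.

Let $M=\lceil k/p\rceil$. In each large part, name all but $q$ of the vertices
\[
v_{c,j}\qquad(1-N\le c\le M-1,\quad 1\le j\le q).
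\]
Split the first $k$ rounds into $M$ periods of length $p$, the last possibly incomplete. In the $i$th round of period $a$, where $1\le a\le M$, Lister marks all uncoloured vertices with the following exception. In each large part that has not yet been served, he leaves unmarked the set
\[
X_{a,i}=\{v_{a-\ell,\,j}:(\ell,j)\text{ is an element of }T_i\}.
\]
The vertex $v_{c,j}$ is left unmarked only in periods $a>c$, and at most once in each period. Hence $v_{a-\ell,j}$ is left unmarked at most $\ell$ times up to the end of period $a$.

Each of the $k$ parts contains a vertex that is marked in every round until that part is served. So Painter loses unless he serves every part in the first $k$ rounds, in which case he serves each part exactly once.

After these rounds the singletons are gone. What remains of a large part served in round $i$ of period $a$ is its copy of $X_{a,i}$, and these vertices were marked in all later rounds. The number of tokens on a remaining vertex is the number of the first $k$ rounds in which it was unmarked. Thus $v_{a-\ell,j}$ has at most $\ell$ tokens. The position is therefore one of those in (ii), possibly with some tokens removed, and Lister wins.
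\end{proof}

The graph in Lemma~\ref{lem:reduction} has $(1+bq/p)k+O(1)$ vertices. So we need types that satisfy (i) and (ii) with $p>bq$.

\subsection{The types}

Fix an integer $b\ge10^{22}$. Define ten scales $r_1<\dots<r_{10}$ by
\[
r_i=100^{\,i+1}\quad(1\le i\le9),\qquad r_{10}=b.
\]
Put $r_0=1$, and let
\[
e_i=r_{i-1}+40i-1\qquad(1\le i\le10).
\]
Thus $40=e_1<e_2<\dots<e_{10}$.

There are $b-1$ \emph{light} types. For $1\le i\le10$ and $r_{i-1}\le d<r_i$, let
\[
P_d=\{\,b-d,\ b+d+40i\,\}.
\]

There are nine \emph{heavy} types $H_1,\dots,H_9$. Their elements belong to $\{b+e_1,\dots,b+e_{10}\}$, and the number of elements of $H_\tau$ that are at most $b+e_i$ is
\[
c(\tau,i)=\begin{cases}
40i+4&\text{if }i\le9\text{ and }i\ne\tau,\\
40i-32&\text{if }i=\tau,\\
400&\text{if }i=10.
\end{cases}
\]
Taking differences, we see that each value $b+e_i$ occurs in $H_\tau$ between $4$ and $76$ times, and that $b+e_1=b+40$ occurs at least $8$ times. Also
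\begin{equation}\label{eq:average}
\sum_{\tau=1}^9c(\tau,i)=360i\qquad(1\le i\le10).
\end{equation}

Let $T_1,\dots,T_p$ consist of $3600$ copies of each light type and $401$ copies of each heavy type. We take
\[
q=3600,\qquad p=3600(b-1)+9\cdot401=bq+9,\qquad N=2b+400 .
\]
All elements of all types are at most $N$.

The idea is as follows. The light types leave gaps among the integers, and the heavy types fill these gaps on average. At scale $i\le9$, every heavy type other than $H_i$ has slightly too many small elements. This forces Painter to choose all nine heavy types. The tenth scale then punishes him for having nine heavy parts.

\begin{lem}\label{lem:supply}
These types satisfy condition {\rm(i)}.
\end{lem}

\begin{proof}
The smaller elements of the light types are $1,\dots,b-1$, each occurring $q$ times. All other elements are at least $b+e_1$. This proves (i) for $x<b+e_1$.

Now let $x=b+e$ with $e\ge e_1$, and let $i$ be the largest index with $e_i\le e$. By \eqref{eq:average}, the heavy types contribute
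\[
401\cdot360i=q\,(40i+i/10)\le q\,(40i+1)
\]
elements that are at most $x$.

Suppose that the larger element $b+d+40j$ of $P_d$ is at most $x$, where $r_{j-1}\le d<r_j$. Then $d\le e-40i$. This is clear if $j\ge i$, and if $j<i$ then $d\le r_{i-1}-1=e_i-40i\le e-40i$. So the total number of elements that are at most $x$ is at most
\[
q(b-1)+q(40i+1)+q(e-40i)=qx.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:lists}
These types satisfy condition {\rm(ii)}.
\end{lem}

\begin{proof}
Consider $K(U_1,\dots,U_b)$, and call a part light or heavy according to its type. If some heavy type does not occur among $U_1,\dots,U_b$, choose $i\le9$ such that $H_i$ does not occur. Otherwise let $i=10$. Put $r=r_i$ and $g=40i$, and take disjoint sets of colours $Z,A,B$ with
\[
|Z|=b-r,\qquad |A|=r-1,\qquad |B|=r+g+1 .
\]
We delete some vertices and give each remaining vertex a list at least as large as its number of tokens. We then show that there is no proper colouring from these lists.

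\medskip\noindent\emph{Lists in a part of type $P_d$.}
If $d\ge r$, give the vertex with $b-d$ tokens the list $Z$, and delete the other vertex. If $d<r$, choose $A'\subseteq A$ with $|A'|=r-d$, and give the two vertices the lists
\[
Z\cup A'\qquad\text{and}\qquad Z\cup(A\setminus A')\cup B.
\]
These have sizes $b-d$ and $b+d+g$. Since $d<r_i$, the larger element of $P_d$ is at most $b+d+g$, so both lists are large enough.

\medskip\noindent\emph{Lists in a heavy part.}
Delete the vertices with more than $b+e_i$ tokens. Give one vertex with $b+40$ tokens the list $Z\cup B$, which has size $b+g+1$.

If $i=10$, also partition $A=A_1\cup A_2$ and $B=B_1\cup B_2$ as evenly as possible. Give four more vertices with $b+40$ tokens the lists
\begin{equation}\label{eq:four}
A_1\cup B_1,\qquad A_1\cup B_2,\qquad A_2\cup B_1,\qquad A_2\cup B_2 .
\end{equation}
Since $r=b$ and $g=400$ in this case, each of these has size at least $b+199$.

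Call the other vertices of the part \emph{ordinary}. By the choice of $i$, their number is
\[
J=\begin{cases}g+3&\text{if }i\le9,\\ g-5&\text{if }i=10.\end{cases}
\]
An ordinary vertex $v$ with $b+e_j$ tokens receives the list $Z\cup A\cup B(v)$, where $B(v)\subseteq B$ and $|B(v)|=e_j+1$. This list has size $b+e_j$. Within each part we choose the sets $B(v)$ to be pairwise disjoint. This is possible because $e_j+1\le1.01\cdot100^j$, so their total size is at most
\[
76\sum_{j=1}^i1.01\cdot100^j<100^{\,i+1}\le r<|B|.
\]

\medskip\noindent\emph{There is no colouring.}
Suppose that there is a proper colouring from these lists. Different parts use disjoint sets of colours. Since $|Z|=b-r$, there is a set $R$ of exactly $r$ parts that use no colour of $Z$. Together these parts use at most
\[
|A\cup B|=2r+g
\]
colours.

A light part in $R$ has $d<r$. It uses a colour of $A$, and it uses at least two colours, since its two lists are disjoint outside $Z$.

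A heavy part in $R$ uses a colour of $B$, because of the list $Z\cup B$. If it uses no colour of $A$, then its ordinary vertices receive $J$ distinct colours. In either case it uses at least two colours.

Since $|A|=r-1$, some part $Q\in R$ uses no colour of $A$. By the last two paragraphs, $Q$ is heavy and uses at least $J$ colours. If $i\le9$, the parts in $R$ therefore use at least
\[
2(r-1)+(g+3)=2r+g+1
\]
colours, a contradiction.

If $i=10$, then $R$ consists of all $b$ parts, so it contains at least eight heavy parts other than $Q$. Each of them uses at least three colours. Otherwise it would use exactly one colour of $A$ and one of $B$, and one of the lists in \eqref{eq:four} contains neither. So the number of colours used is at least
\[
2(r-1)+8+(g-5)=2r+g+1,
\]
again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
By Lemmas~\ref{lem:reduction}, \ref{lem:supply} and~\ref{lem:lists}, for every $k\ge b$ there is a complete $k$-partite graph that is not $k$-paintable and has
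\begin{equation}\label{eq:order}
n=k-b+bq\bigl(\lceil k/p\rceil+N\bigr)\le\Bigl(2-\frac9p\Bigr)k+bq(N+1)
\end{equation}
vertices. Take $b=10^{22}$. Then $9/p>2\cdot10^{-25}$ and $bq(N+1)<10^{48}$. Hence $n\le(2-10^{-25})k$ for $k\ge10^{73}$.
\end{proof}

\begin{rem}
We may instead let $b\to\infty$ and take $k=400b(N+1)p$. Then \eqref{eq:order} gives $n\le2k$, the parts have size $O(b^2)$, and $k=\Theta(b^3)$. So the conjecture also fails for graphs with independence number $O(n^{2/3})$.
\end{rem}

\section{A linear bound}

We now prove Theorem~\ref{thm:join}. Painter reserves one move for each part. He spends the move of a non-singleton part only when the set that it would leave behind has small weight, and he colours singletons while he waits. The remaining rounds are allocated by an auction, in the spirit of the ``poorman'' bidding games of Lazarus, Loeb, Propp, Stromquist and Ullman~\cite{LLPSU}.

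\subsection{The invariant}

For $y>0$ and $e\in\mathbb R$, define
\begin{equation}\label{eq:h}
t_y(e)=\frac{y}{\max\{y,e\}},\qquad
h_y(e)=\max_{0\le t\le1}\,(2ty-t^2e)=\begin{cases}2y-e&\text{if }e\le y,\\ y^2/e&\text{if }e\ge y.\end{cases}
\end{equation}
The maximum is attained at $t=t_y(e)$. The function $h_y(e)$ is positive and decreasing in $e$, and $\partial h_y(e)/\partial y=2t_y(e)$. We shall use the following inequalities:
\begin{align}
h_y(e)&\ge y\,t_y(e),\label{eq:h1}\\
h_y(e)-h_y(e+1)&\ge t_y(e+1)^2,\label{eq:h2}\\
h_{y-1/2}(e-1)&\le h_y(e)&&(y>1/2),\label{eq:h3}\\
h_{cy}(e)&\le h_y(e)+(c^2-1)\,y\,t_y(e)&&(c\ge1).\label{eq:h4}
\end{align}
The first follows from the explicit formula. For the second, put $t=t_y(e+1)$ in the maximum defining $h_y(e)$. The third follows from the same maximum and $t^2\le t$. For the fourth, integrate $2t_z(e)\le2(z/y)\,t_y(e)$ over $y\le z\le cy$.

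Let $G$ be a complete $k$-partite graph as in Theorem~\ref{thm:join}, with $k$ tokens on each vertex. A \emph{singleton} is a part that has size one at the start of the game. Every other part is initially \emph{open}, and Painter may later declare it \emph{closed}. Empty parts are discarded.

At any time, let $s$ be the number of remaining singletons, and let $K$ be $s$ plus the number of open parts. Let $f(v)$ be the current number of tokens on $v$, and put
\[
e(v)=f(v)-K .
\]
A number $y>0$ is \emph{valid} for an open part $P$ if
\begin{equation}\label{eq:open}
\sum_{v\in P}h_y(e(v))-2y\le s.
\end{equation}
It is \emph{valid} for a closed part $P$ if
\begin{equation}\label{eq:closed}
e(v)>0\ \text{ for all }v\in P,\qquad\text{and}\qquad\sum_{v\in P}\Bigl(\frac y{e(v)}\Bigr)^2\le1 .
\end{equation}
Let $\kappa=4/3$. Painter maintains the following.

\medskip\noindent\textbf{Invariant.}
\emph{Every remaining singleton $v$ has $e(v)\ge0$. Every open or closed part $P$ has a valid number $y_P$, and $\sum_P\kappa/y_P\le1$.}
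\medskip

Initially $K=k$ and $e(v)=0$ for all $v$. Then $y_P=s/(2(|P|-1))$ is valid for each open part $P$, and
\[
\sum_P\frac\kappa{y_P}=\frac83\cdot\frac{n-k}s\le1 .
\]

The invariant implies that every uncoloured vertex has a token. For a singleton, $f(v)\ge K\ge1$. In a closed part, $f(v)\ge e(v)>0$. In an open part, \eqref{eq:h} and \eqref{eq:open} give $-e(v)\le h_y(e(v))-2y\le s$, so $f(v)\ge K-s\ge1$. The game is finite, so it suffices to show that Painter can preserve the invariant for one round.

\subsection{Painter's move}

Suppose that Lister has chosen the marked set. For a part $P$, let $M_P$ and $U_P$ be its sets of marked and unmarked vertices. Below, $e(v)$ and $y_P$ denote the values before the round.

\medskip\noindent\textbf{Case 1.} \emph{Some open part $P$ satisfies $\sum_{v\in U_P}t_{y_P}(e(v)+1)^2<1$.}

Painter serves $P$ and closes it. Then $K$ decreases by one and $s$ is unchanged. So $e$ is unchanged on marked vertices and increases by one on unmarked vertices. The conditions on all other parts therefore continue to hold.

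For $v\in U_P$ we have $t_{y_P}(e(v)+1)<1$. Hence $e(v)+1>y_P$ and $t_{y_P}(e(v)+1)=y_P/(e(v)+1)$. Thus $y_P$ is valid for the new closed part $U_P$.

\medskip
From now on we may assume that
\begin{equation}\label{eq:big}
\sum_{v\in U_P}t_{y_P}(e(v)+1)^2\ge1\qquad\text{for every open part }P.
\end{equation}

\noindent\textbf{Case 2.} \emph{Some singleton is marked.}

Painter colours it. Both $s$ and $K$ decrease by one, and $e$ changes as in Case 1. By \eqref{eq:h2} and \eqref{eq:big}, the left side of \eqref{eq:open} decreases by at least one for every open part. So the invariant holds with the same numbers $y_P$.

\medskip\noindent\textbf{Case 3.} \emph{No singleton is marked.}

Painter will serve an open or closed part without changing its status. By \eqref{eq:big}, no open part can become empty. So $s$ and $K$ will not change, and the new value of $e$ on a surviving vertex will be
\[
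e'(v)=\begin{cases}e(v)-1&\text{if $v$ is marked},\\ e(v)&\text{otherwise}.\end{cases}
\]
The next lemma compares what a part loses if it is not served with what it gains if it is.

\begin{lem}\label{lem:auction}
In Case 3, let $P$ be an open or closed part and let $y=y_P$. There are $y^-\in(0,y]$ and $y^+\in[y^-,\infty]$ with the following properties. If $P$ is not served, then $y^-$ is valid for it after the round. If $P$ is served, then either it becomes empty, or $y^+$ is finite and valid for it after the round. Moreover,
\begin{equation}\label{eq:trade}
y-y^-\le\kappa\Bigl(1-\frac{y^-}{y^+}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Write $M=M_P$ and $U=U_P$. The invariant gives $y\ge\kappa>1$. If $y$ remains valid when $P$ is not served, take $y^-=y^+=y$. So assume that it does not. In particular, $M\neq\emptyset$.

\medskip\noindent\emph{Suppose that $P$ is closed.}
By \eqref{eq:closed}, $e(v)\ge y>1$, so $e'(v)>0$ for all $v\in P$. Define $z\in(0,y)$ by $\sum_{v\in P}(z/e'(v))^2=1$. Put
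\[
t_v=\frac z{e'(v)},\qquad\rho=\Bigl(\sum_{v\in U}t_v^2\Bigr)^{1/2}.
\]
Then $y^-=z$ and $y^+=z/\rho$ have the required validity properties, where $y^+=\infty$ if $U=\emptyset$.

By the AM--GM inequality, $(y/e(v))^2+2t_v^3\,e(v)/y\ge3t_v^2$. Summing over $P$, and using \eqref{eq:closed} and $\sum_{v\in P}t_v^2=1$, we get
\[
y\le\sum_{v\in P}t_v^3\,e(v)=z+\sum_{v\in M}t_v^3\le z+(1-\rho^2)^{3/2}.
\]
On $[0,1]$ we have $(1-\rho)(1+\rho)^3\le27/16<\kappa^2$. Hence $(1-\rho^2)^{3/2}\le\kappa(1-\rho)$, which proves \eqref{eq:trade}.

\medskip\noindent\emph{Suppose that $P$ is open.}
We first show that
\begin{equation}\label{eq:slope}
\sum_{v\in U}t_z(e(v))\ge1\qquad\text{for all }z\ge y-\tfrac12 .
\end{equation}
By \eqref{eq:big}, it suffices to check that $t_z(e)\ge t_y(e+1)^2$ for every real $e$. This is trivial if $e\le z$. If $e>z$, then, since $z>\frac14$,
\[
\frac{y^2}z\le z+1+\frac1{4z}\le e+2\le\frac{(e+1)^2}e .
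\]
Thus $t_y(e+1)^2\le y^2/(e+1)^2\le z/e=t_z(e)$, as required.

Let $F(z)=\sum_{v\in P}h_z(e'(v))-2z$. By \eqref{eq:slope}, the function $\sum_{v\in U}h_z(e(v))-2z$ is non-decreasing for $z\ge y-\frac12$. Applying \eqref{eq:h3} to the marked vertices and using \eqref{eq:open}, we obtain $F(y-\frac12)\le s$. By assumption $F(y)>s$. So we can fix $z\in[y-\frac12,y)$ with $F(z)=s$. Put
\[
d=y-z,\qquad t_v=t_z(e'(v)),\qquad a=\sum_{v\in M}t_v,\qquad D=\sum_{v\in P}t_v-1 .
\]
Then $0<d\le\frac12$, and $D\ge a>0$ by \eqref{eq:slope}. From \eqref{eq:h} and \eqref{eq:open},
\[
\sum_{v\in P}\bigl(2t_vy-t_v^2e(v)\bigr)-2y\ \le\ s\ =\ \sum_{v\in P}\bigl(2t_vz-t_v^2e'(v)\bigr)-2z .
\]
Therefore
\[
2dD\le\sum_{v\in M}t_v^2\le\min\{a,a^2\}.
\]
It follows that
\begin{equation}\label{eq:dD}
2dD+d^2(1-D)\le a .
\end{equation}
This is immediate if $D\ge1$. If $D<1$, then $2da\le2dD\le a^2$ gives $d^2\le d\le a$, so the left side of \eqref{eq:dD} is at most $a^2+a(1-a)=a$.

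Let $c=1/(1-d)$, $y^-=z$ and $y^+=cz$. Then $y-y^-=d=1-y^-/y^+$, so \eqref{eq:trade} holds. Since $F(z)=s$, the number $y^-$ is valid if $P$ is not served. Finally, \eqref{eq:h1}, \eqref{eq:h4} and \eqref{eq:dD} give
\begin{align*}
\sum_{v\in U}h_{cz}(e(v))-2cz
&\le F(z)-za+(c^2-1)z(D+1-a)-2(c-1)z\\
&=s+z\bigl((c^2-1)D+(c-1)^2-c^2a\bigr)\\
&=s+zc^2\bigl(2dD+d^2(1-D)-a\bigr)\ \le\ s .
\end{align*}
So $y^+$ is valid if $P$ is served.
\end{proof}

To finish Case 3, put $w_P=\kappa/y_P$ and $w_P^\pm=\kappa/y_P^\pm$, where $\kappa/\infty=0$. Multiplying \eqref{eq:trade} by $\kappa/(y_Py_P^-)$ gives
\[
w_P^--w_P\le w_P\,(w_P^--w_P^+).
\]
Painter serves a part $Q$ that maximises $w_Q^--w_Q^+$. Let $\lambda\ge0$ be this maximum. He replaces $y_Q$ by $y_Q^+$ and every other $y_P$ by $y_P^-$. The new numbers are valid, and the new value of $\sum_P\kappa/y_P$ is at most
\[
\sum_Pw_P^--\lambda\le(1+\lambda)\sum_Pw_P-\lambda\le1 .
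\]
The singletons are unaffected, so the invariant is preserved. This proves the first statement of Theorem~\ref{thm:join}.

For the second statement, add edges to $H$ to make it complete $\chi(H)$-partite. Its join with $K_s$ then has $n-k=|V(H)|-\chi(H)$ and at least $s$ parts of size one.\qed

\subsection{Small parts and the proof of Theorem~\ref{thm:linear}}

The following lemma lets us remove parts of size two or three. Its hypothesis is a variant of the conditions on sums of tokens used in~\cite{KKLZ,KMZ}. Write $x_+=\max\{x,0\}$.

\begin{lem}\label{lem:small}
Let $H$ be a $g$-paintable graph with at most $N$ vertices, and let $P$ be an independent set of new vertices. Suppose that $f=g+1$ on $H$ and that
\[
\sum_{v\in P}\bigl(N+1-f(v)\bigr)_+\le N .
\]
Then $H\vee P$ is $f$-paintable.
\end{lem}

\begin{proof}
The inequality implies that $f\ge1$ on $P$. We may assume that Painter's winning strategy on $H$ colours at least one vertex in every round. We use induction on $|V(H)|+|P|$, the empty graph being trivial. If no vertex of $H$ is marked, Painter serves $P$, and the hypotheses still hold. So assume that some vertex of $H$ is marked.

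Suppose that some unmarked $v\in P$ has $f(v)\le N$. Painter answers with his strategy on $H$, and we replace $N$ by $N-1$. No term of the sum increases, and the term of $v$ decreases by one. So the hypotheses still hold.

Otherwise Painter serves $P$. Every remaining vertex of $P$ now has at least $N+1$ tokens, and every $v\in V(H)$ has at least $g(v)$ tokens. From now on he follows a winning strategy on $H$ whenever a vertex of $H$ is marked, and serves $P$ in the other rounds. There are at most $N$ rounds of the first kind, so he wins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $G$ be complete $k$-partite with $n\le\frac43k$ vertices. We use induction on $k$, the case $k=1$ being trivial.

Suppose that $G$ has a part $P$ of size two or three. Then $H=G-P$ has $N\le\frac43k-2\le\frac43(k-1)$ vertices, so it is $(k-1)$-paintable by induction. Moreover $k-1\ge\frac34N$, so
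\[
|P|\,(N+1-k)_+\le3N/4\le N.
\]
By Lemma~\ref{lem:small}, $G$ is $k$-paintable.

Otherwise every part has size one or at least four. Then at most $(n-k)/3$ parts have size greater than one. Since $k\ge3(n-k)$, at least $\frac83(n-k)$ parts have size one, and Theorem~\ref{thm:join} applies.
\end{proof}

\section{Open problems}

Theorems~\ref{thm:false} and~\ref{thm:linear} give
\[
\frac43\le\liminf_{k\to\infty}\frac{\psi(k)}k\le\limsup_{k\to\infty}\frac{\psi(k)}k<2 .
\]
The main remaining problem is to decide whether the limit exists and to find it. Our counterexamples have very large parts, and we prove only that they satisfy $\chi_P\ge\chi+1$. This leaves two further questions. What is the least independence number of a counterexample? Is $\chi_P(G)-\chi(G)$ bounded when $|V(G)|\le2\chi(G)$?

\begin{thebibliography}{99}

\bibitem{CLMPTW} J. Carraher, S. Loeb, T. Mahoney, G. J. Puleo, M.-T. Tsai and D. B. West, Three topics in online list coloring, \emph{J. Comb.} 5 (2014), 115--130.

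\bibitem{CCGH} F.-H. Chang, H.-B. Chen, J.-Y. Guo and Y.-P. Huang, On-line choice number of complete multipartite graphs: an algorithmic approach, \emph{Electron. J. Combin.} 22 (2015); arXiv:1305.2700.

\bibitem{HWZ} P.-Y. Huang, T.-L. Wong and X. Zhu, Application of polynomial method to on-line list colouring of graphs, \emph{European J. Combin.} 33 (2012), 872--883.

\bibitem{KKLZ} S.-J. Kim, Y. S. Kwon, D. D.-F. Liu and X. Zhu, On-line list colouring of complete multipartite graphs, \emph{Electron. J. Combin.} 19(1) (2012), P41.

\bibitem{KMZ} J. Kozik, P. Micek and X. Zhu, Towards an on-line version of Ohba's conjecture, \emph{European J. Combin.} 36 (2014), 110--121.

\bibitem{LLPSU} A. J. Lazarus, D. E. Loeb, J. G. Propp, W. R. Stromquist and D. H. Ullman, Combinatorial games under auction play, \emph{Games Econom. Behav.} 27 (1999), 229--264.

\bibitem{NRW} J. A. Noel, B. A. Reed and H. Wu, A proof of a conjecture of Ohba, \emph{J. Graph Theory} 79 (2015), 86--102.

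\bibitem{Ohba} K. Ohba, On chromatic-choosable graphs, \emph{J. Graph Theory} 40 (2002), 130--135.

\bibitem{RS1} B. Reed and B. Sudakov, List colouring when the chromatic number is close to the order of the graph, \emph{Combinatorica} 25 (2005), 117--123.

\bibitem{RS2} B. Reed and B. Sudakov, List colouring of graphs with at most $(2-o(1))\chi$ vertices, \emph{Proceedings of the International Congress of Mathematicians} (Beijing, 2002), Vol.~III, 587--603.

\bibitem{Schauz} U. Schauz, Mr.\ Paint and Mrs.\ Correct, \emph{Electron. J. Combin.} 16(1) (2009), R77.

\bibitem{Sikora} W. Sikora, An Alon--Tarsi analogue of Ohba's theorem, arXiv:2611.37757 (2026).

\bibitem{Zhu} X. Zhu, On-line list colouring of graphs, \emph{Electron. J. Combin.} 16(1) (2009), R127.

\end{thebibliography}

\end{document}
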